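\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[hmargin=1in,vmargin=1.2in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\,\bar d}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Operators of exponential order]{Complex powers and sharp spectral asymptotics for operators of exponential order}
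\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study operators on $\RR^d$ whose symbols grow exponentially. Derivatives of such symbols gain nothing, so there is no asymptotic calculus. We prove that the logarithm and a range of complex powers are nevertheless pseudodifferential and depend locally on the symbol. From this we derive, in every dimension, the Weyl formula with the optimal remainder $O((\log\lambda)^{2d-2})$. It applies to the Laplace transform of any compactly supported positive measure surrounding the origin, and its analogue fails for faster growth. For positive sums of exponentials of position and momentum, we continue the zeta function across the imaginary axis and prove a theorem of Duistermaat--Guillemin type with an explicit correction term.
\end{abstract}
\maketitle

\section{Introduction}

Seeley's theorem on complex powers \cite{Seeley}, H\"ormander's remainder estimate in the Weyl formula \cite{Hor} and its refinement by Duistermaat and Guillemin \cite{DG} are three basic results in the spectral theory of elliptic operators; for the global theory on $\RR^d$ see \cite{Helffer}, \cite{BN}. Pilipovi\'c and Prangoski \cite{PP} began the corresponding programme for operators of infinite order. They constructed the complex powers and the heat parametrix for hypoelliptic symbols of sub-exponential growth and, with Vindas \cite{PPV,PPV1}, deduced the leading term of the eigenvalue counting function. That work rests on asymptotic expansions, which exist because each derivative of the symbol gains a factor $\langle w\rangle^{-\rho}$, $\rho>0$, where $w=(x,\xi)$.

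This article treats exponential growth, where $\rho=0$. The model symbols are
\begin{equation}\label{laplace}
a(w)=\int e^{v\cdot w}\,d\mu(v),
\end{equation}
where $\mu$ is a finite positive measure with compact support in $\RR^{2d}$. All terms of the Moyal expansion may now have the same size. We replace the expansion by a locality principle: the logarithm of the operator depends on the logarithm of its anti-Wick symbol in a Lipschitz and exponentially local way. We can then compare the operator, near each point of phase space, with operators that are exactly solvable.

Such operators arise in mathematical physics. When $\mu$ has finite support, $a^w$ is a sum of exponentials of position and momentum. For $d=1$ these are the quantised mirror curves of \cite{GHM}; an example for $d\geq2$ is the Hamiltonian of the relativistic Toda lattice \cite{HM}. The closest earlier results are those of Laptev, Schimmer and Takhtajan \cite{LST} (see also \cite{Cardona}). They used coherent states to prove $N(\lambda)\sim C\log^2\lambda$ for two families with $d=1$. Kashaev and Mari\~no \cite{KM} computed the inverses of three-term operators. Finer asymptotics for $d=1$ were predicted by formal arguments in \cite{MP,GHM,Hatsuda}. Anti-Wick operators with polyradial symbols of exponential growth were studied in \cite{GT}. We know of no earlier sharp remainder estimate, or continuation of the zeta function, for the class \eqref{laplace} when $d\geq2$.

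The article is organised as follows.

Section \ref{sec2} collects three auxiliary lemmas. In Section \ref{sec3} we introduce the operators and prove the locality principle, Proposition \ref{local}. Section \ref{sec4} is devoted to complex powers. Theorem \ref{powers} assumes only that the logarithm of the anti-Wick symbol is Lipschitz. In contrast with \cite{PP}, the exponent has to be restricted; Remark \ref{norange} shows that some restriction is unavoidable.

Section \ref{sec5} contains the main result, Theorem \ref{weyl}:
\[
N(\lambda)=(2\pi)^{-d}\vol\{a\leq\lambda\}+O\big((\log\lambda)^{2d-2}\big).
\]
It holds, in particular, for every $\mu$ such that the origin is interior to the convex hull of $\operatorname{supp}\mu$. No regularity of $\mu$ or of this hull is needed. The remainder is $O(N^{1-1/d})$, as in H\"ormander's theorem. Proposition \ref{optimal} shows that it cannot be improved and that, for rotation invariant $\mu$, it holds if and only if the growth is at most exponential.

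In Section \ref{sec6} we apply the theory to positive exponential polynomials with an arbitrary Newton polytope. We prove that $\Tr A^{-s}$ continues to a half-plane $\re s>-\eps$ with a single pole, of order $2d$. If almost no point of the boundary of the polar polytope lies on a closed characteristic, we also find the asymptotics of the remainder in the Weyl formula. Its coefficient is an explicit sum over the edges of the Newton polytope.

We do not treat systems or non-self-adjoint operators, and we leave open the continuation of the zeta function to the whole plane.

\section{Preliminaries}\label{sec2}

We put $n=2d$, $\langle w\rangle=(1+|w|^2)^{1/2}$, $\dbar y=(2\pi)^{-d}dy$, $J(x,\xi)=(\xi,-x)$ and $G(w)=\pi^{-d}e^{-|w|^2}$. The letters $C,\eps$ denote positive constants which may change from line to line. For a function $F$ on $\RR^n$ we write
\[
[F]_{w,\eps}=\int|F(y)|e^{-\eps|y-w|}\,dy.
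\]
The Weyl quantisation of $p$ is $p^w$, and $\hat v$ is the quantisation of $w\mapsto v\cdot w$.

We recall some facts on coherent states \cite{Folland}. Let $U_u=\exp(i\widehat{Ju})$, $g(x)=\pi^{-d/4}e^{-|x|^2/2}$ and $g_y=U_yg$, and let $\GG$ be the linear span of the $g_y$. Then $(p^wg_y,g_y)=p*G(y)$. The map $Vf(y)=(f,g_y)$ is an isometry of $L^2(\RR^d)$ into $L^2(\RR^n,\dbar y)$. The projection $P=VV^*$ has kernel $P(y,y')=(g_{y'},g_y)$, of modulus $e^{-|y-y'|^2/4}$. By Schur's test, $\omega P\omega^{-1}$ is bounded whenever $\log\omega$ is Lipschitz. The map $u\mapsto U_ug_y$ is entire, and for $u=u'+i\theta$ with $|u|\leq1$,
\begin{equation}\label{shift}
U_ug_y=c\,g_{y+u'-J\theta},\qquad |c|\asymp e^{-J\theta\cdot y}.
\end{equation}
The \emph{matrix} of an operator $B$ is $B(y,y')=(Bg_{y'},g_y)$. Matrices are composed by integration against $\dbar y$. A product of matrices is thus an integral over chains of points, and $\Lambda$ will always denote the length of the polygonal line through a chain.

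The first lemma is a standard form of almost diagonalisation (cf.\ \cite{Gro}).

\begin{lemma}\label{symbol}
Let $B=PBP$ be a kernel with $|B(y,y')|\leq\omega(\frac{y+y'}2)e^{-2\eps|y-y'|}$, where $\log\omega$ is Lipschitz. Then $B$ is the matrix of $p^w$, where $p$ is holomorphic for $|\im w|<\eps$ and $|p(w)|\leq C\omega(\re w)$.
\end{lemma}

\begin{proof}
The Weyl symbol $p_{y,y'}$ of $f\mapsto(f,g_{y'})g_y$ is a modulated Gaussian, and
\[
|p_{y,y'}(w+i\theta)|\leq2^d\exp\big(|\theta|^2+|\theta||y-y'|-|w-\tfrac{y+y'}2|^2\big).
\]
Take $p=\iint B(y,y')p_{y,y'}\dbar y\dbar y'$.
\end{proof}

The second is the Poincar\'e inequality for a log-concave measure.

\begin{lemma}[see \cite{Bobkov}]\label{poincare}
Let $\rho$ be the probability density proportional to $e^{-\eps|z|}$ on a Euclidean space. If $f$ is Lipschitz and $\bar f=\int f\rho$, then $\int|f-\bar f|^j\rho\leq C\int|\nabla f|^j\rho$ for $j=1,2$.
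\end{lemma}

The third is a weighted version of Esseen's smoothing inequality. We write $\hat m(t)=\int e^{its}dm(s)$.

\begin{lemma}\label{tauber}
Let $m,\tilde m$ be probability measures on $\RR$ with finite first moments and distribution functions $M,\tilde M$. Assume that $\tilde m$ has a density bounded by $C_0e^{-\eps|s-s_0|}$, and that $|\hat m(t)-\hat{\tilde m}(t)|\leq\varrho|t|$ for $|t|\leq T$, where $T\geq1$. Then
\[
|M(E)-\tilde M(E)|\leq CT^{-1}\langle E-s_0\rangle^{-n}+C\varrho T,\qquad C=C(C_0,\eps,n).
\]
\end{lemma}

\begin{proof}
Take a Schwartz function $\rho\geq0$ with $\int\rho=1$ and $\operatorname{supp}\hat\rho\subseteq[-1,1]$. Put $\chi=1_{(-\infty,0]}$ and $\chi_\pm=\rho*(\chi\pm C_1\langle\cdot\rangle^{-n})$. For large $C_1$ we have $0\leq\pm(\chi_\pm-\chi)\leq C\langle\cdot\rangle^{-n}$. Integration by parts and Parseval's formula give
\[
\Big|\int\chi_\pm(T(s-E))\,d(m-\tilde m)(s)\Big|\leq C\int_{-T}^T\frac{|\hat m(t)-\hat{\tilde m}(t)|}{|t|}\,dt\leq C\varrho T.
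\]
Hence $|M(E)-\tilde M(E)|\leq C\varrho T+C\int\langle T(s-E)\rangle^{-n}d\tilde m(s)$. If $|E-s_0|\leq1$, the last integral is $O(T^{-1})$. Otherwise, split it at $|s-E|=|E-s_0|/2$.
\end{proof}

\section{Anti-Wick operators of exponential order on $L^2(\RR^d)$}\label{sec3}

Let $\LL(L)$ be the set of real functions on $\RR^n$ with Lipschitz constant at most $L$. For a unit vector $e$ and $0<c\leq L$, let $\LL(L,c,e)$ consist of those $\phi\in\LL(L)$ with $\partial_e\phi\geq c$ almost everywhere; we call them \emph{monotone}. Both sets are convex. Unless stated otherwise, the constants in Sections \ref{sec3} and \ref{sec4} depend only on $d,L,c$.

For $\phi\in\LL(L)$ put
\[
b=e^\phi,\qquad a=b*G,\qquad\ell=\log a.
\]
Then $a\asymp b$. Let $A=A_\phi$ be the self-adjoint operator of the closed form $\int b|Vf|^2\dbar y$, taken on its maximal domain. It is non-negative and injective, its anti-Wick symbol is $b$ and its Weyl symbol is $a$. We shall use the following properties.
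\begin{itemize}
\item[(A1)] $\GG$ is a form core, so $A$ is the Friedrichs extension of $a^w|_\GG$. Indeed, $V^*$ maps $L^2((1+b)dy)$ continuously onto the form domain, and for $F\in C_c$ one approximates $V^*F$ by Riemann sums.
\item[(A2)] $A_{\phi+s}=e^sA_\phi$ for $s\in\RR$, and $U_u^*A_\phi U_u=A_{\phi(\cdot+u)}$. If $S$ is orthogonal and either symplectic or antisymplectic, then $A_{\phi\circ S}$ is conjugate to $A_\phi$ by a unitary or antiunitary operator fixing $g$.
\item[(A3)] If $\phi$ is a \emph{ridge function}, that is, a function of one linear form $\nu\cdot y$, then $a(w)=a_0(\nu\cdot w)$ and $A=a_0(\hat\nu)$. Indeed, we may take $\nu\cdot y=x_1$ and use $(2\pi)^{-d}\int|Vf(x,\xi)|^2d\xi=|f|^2*g^2(x)$.
\item[(A4)] If $b(y)=\int e^{v\cdot y-|v|^2/4}d\mu(v)$ with $\mu\neq0$ positive and compactly supported, then $a$ is given by \eqref{laplace}. By (A3), the form of $A$ is $\int\|e^{\hat v/2}f\|^2d\mu(v)$. Here $\nabla\phi$ and $\nabla^2\phi$ are the mean and the covariance of a probability measure on $\operatorname{supp}\mu$. Thus both are bounded and $\phi$ is convex.
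\end{itemize}

\subsection{The resolvent}

Let $R_\lambda=(A+\lambda)^{-1}$ and $\omega_\lambda=(b+\lambda)^{1/2}$. The next lemma takes the place of a parametrix. Its proof uses the weight argument of Combes and Thomas \cite{CT}.

\begin{lemma}\label{resolvent}
There is $\delta_0>0$ such that, for all $\phi\in\LL(L)$ and $\lambda>0$,
\[
|R_\lambda(y,y')|\leq C\omega_\lambda(y)^{-1}\omega_\lambda(y')^{-1}e^{-\delta_0|y-y'|}.
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega_\lambda$ and note that $\log\omega\in\LL(L/2)$ for every $\lambda$. Let $F=VR_\lambda g_{y'}$ and $\psi(y)=\delta_0\min(|y-y'|,k)$. The function $V^*(e^{2\psi}F)$ belongs to the form domain. Testing the resolvent equation against it and using $PF=F$, we get
\[
\|\omega e^\psi F\|^2+(\omega e^\psi F,T\omega e^\psi F)=(Vg_{y'},e^{2\psi}F),\qquad T=\omega(e^{-\psi}Pe^\psi-e^\psi Pe^{-\psi})\omega^{-1}.
\]
The kernel of $T$ at $(y,z)$ is at most $2e^{Lr/2-r^2/4}\sinh(\delta_0r)$, where $r=|y-z|$. Hence $\|T\|\leq1/2$ for small $\delta_0$, and
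\[
\|\omega e^\psi F\|\leq2\|\omega^{-1}e^\psi Vg_{y'}\|\leq C/\omega(y').
\]
Let $k\to\infty$ and apply the Cauchy--Schwarz inequality to $F=PF$.
\end{proof}

Letting $\lambda\to0$, and using the definition of the form, we obtain
\begin{equation}\label{half}
\|A^{\pm1/2}g_y\|^2\leq Cb(y)^{\pm1}.
\end{equation}

\subsection{The logarithm}

Put $H=H_\phi=\log A_\phi$. By \eqref{half}, $\GG\subseteq D(H)$ and
\begin{equation}\label{logint}
H(y,y')=\int_0^\infty\big((1+\lambda)^{-1}P(y,y')-R_\lambda(y,y')\big)\,d\lambda.
\end{equation}
In particular, $\phi\leq\psi$ implies $H_\phi\leq H_\psi$ on $\GG$.

\begin{proposition}\label{local}
There is $\delta>0$ with the following property. Let $\phi_\tau=\phi_0+\tau F\in\LL(L)$ for $0\leq\tau\leq1$, and $H_\tau=H_{\phi_\tau}$. Then $H_\tau(y,y')$ is $C^2$ in $\tau$ and
\begin{equation}\label{locest}
|\partial_\tau^jH_\tau(y,y')|\leq Ce^{-\delta|y-y'|}[F^j]_{y,\delta},\qquad j=1,2.
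\end{equation}
\end{proposition}

\begin{proof}
Fix $\lambda$ and let $R^\tau$ be the resolvent for $\phi_\tau$. We have $F\in\LL(2L)$. If $2L|\tau'-\tau|<\delta_0$, Lemma \ref{resolvent} shows that $R^\tau g_{y'}$ and $R^{\tau'}g_y$ lie in both form domains. Hence, as matrices,
\[
R^{\tau'}-R^\tau=-R^{\tau'}(b_{\tau'}-b_\tau)R^\tau,\qquad b_{\tau'}-b_\tau=2\sqrt{b_\tau b_{\tau'}}\,\sinh\frac{(\tau'-\tau)F}2.
\]
Lemma \ref{resolvent} and dominated convergence give first continuity in $\tau$, and then
\[
\partial_\tau R=-R(bF)R,\qquad\partial_\tau^2R=-R(bF^2)R+2R(bF)R(bF)R.
\]
These are integrals over chains $y,z,y'$ or $y,z,z',y'$. The integrands are bounded by
\[
\frac{Cb(z)}{(b(z)+\lambda)\omega_\lambda(y)\omega_\lambda(y')}\,e^{-\delta_0\Lambda}
\]
times $|F(z)|$, $F(z)^2$ or $F(z)^2+F(z')^2$, respectively. For $p,q>0$,
\[
\int_0^\infty\frac{p\,d\lambda}{(p+\lambda)(q+\lambda)}\leq1+|\log(p/q)|.
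\]
By the Cauchy--Schwarz inequality, the integral in $\lambda$ of the fraction above is therefore at most $C(1+\Lambda)$. Since $\Lambda$ dominates the distance between any two points of the chain, \eqref{logint} gives \eqref{locest} with $\delta=\delta_0/4$.
\end{proof}

Comparing $\phi$ with the constant $\phi(y)$, we find
\begin{equation}\label{Hmatrix}
|H(y,y')-\phi(y)P(y,y')|\leq Ce^{-\delta|y-y'|}.
\end{equation}
It follows that $\GG$ is a core for $H$. Indeed, if $f\perp(H\pm i)\GG$, then $F=Vf$ satisfies $\int H(\cdot,y')F(y')\dbar y'=\pm iF$. By \eqref{Hmatrix}, $\phi F\in L^2$. So $\pm i\|F\|^2=\iint H(y,y')F(y')\overline{F(y)}\dbar y\dbar y'$, and this integral converges absolutely and is real. Hence $f=0$.

\section{Complex powers of operators of exponential order}\label{sec4}

\subsection{Statement of the result}

By \eqref{half}, the matrix $A^z(y,y')=(A^{z/2}g_{y'},A^{\bar z/2}g_y)$ is defined and continuous for $|\re z|\leq1$, and holomorphic inside this strip.

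\begin{theorem}\label{powers}
There are $\eps_0,\eps>0$ such that the following hold for all $\phi,\psi\in\LL(L)$.
\begin{itemize}
\item[$(i)$] $\log A_\phi$ is the closure of $q_\phi^w|_\GG$, where $q_\phi$ is holomorphic for $|\im w|<\eps$ and
\[
|q_\phi(w)-q_\psi(w)|\leq C[\phi-\psi]_{\re w,\eps}.
\]
In particular, $q_\phi(w)=\log a(\re w)+O(1)$.
\item[$(ii)$] For $|\re z|\leq1$,
\[
|A^z(y,y')|\leq Ce^{|\im z|}\big(b(y)b(y')\big)^{\re z/2}e^{-\eps_0(1-|\re z|)|y-y'|}.
\]
\item[$(iii)$] If $|\re z|\leq\eps$, then $A^z$ has a Weyl symbol which is holomorphic in a tube around $\RR^n$ and bounded there by $C_za(\re w)^{\re z}$. If $\phi$ is convex, this also holds for $-1<\re z\leq0$ and for $z=-1$.
\end{itemize}
\end{theorem}

\begin{remark}\label{norange}
Part $(iii)$ does not extend to all $z$. Let $d=1$, $\beta=\sqrt{2\pi}$ and $a=2\cosh\beta x+2\cosh\beta\xi$. Let $f\neq0$ satisfy $Af=\lambda f$ (see Theorem \ref{weyl}). Suppose that the symbol of $A^{-k}$ is $O(a^{-k})$ for arbitrarily large $k$. Since $\lambda^{-k}|Vf(y)|^2\leq A^{-k}(y,y)$, the function $Vf$ then decays faster than every exponential. So $f$ is entire and tends to zero in every horizontal strip. Put $f_\pm=f(\cdot\pm i\beta)$ and $q=\lambda-2\cosh\beta x$. Then $f_++f_-=qf$, and $q$ has period $i\beta$. Hence $f_+^2-qf_+f+f^2$ has period $i\beta$, and it vanishes by Liouville's theorem. Thus $(2f_+-qf)^2=(q^2-4)f^2$. This is impossible, because $q^2-4$ has a simple zero.
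\end{remark}

\subsection{Proof of Theorem \ref{powers}}

Write $K_t=A^{it}=e^{itH}$. We estimate $K_t$ by complex translations, a device familiar from the Stark effect \cite{AH}.

\begin{lemma}\label{speed}
For $t\geq0$ and $\theta\in\RR^n$ with $|\theta|\leq\eps$,
\[
|K_t(y,y')|\leq C\exp\Big(-J\theta\cdot(y-y')-t\operatorname*{ess\,inf}_{\RR^n}\,\theta\cdot\nabla\phi+Ct|\theta|^2\Big).
\]
\end{lemma}

\begin{proof}
The kernel $B_u(y,y')=(HU_ug_{y'},U_{\bar u}g_y)-H(y,y')$ is holomorphic in $u\in\CC^n$. It does not change if $H$ is replaced by $H-\phi(y)$ in both terms. By \eqref{shift} and \eqref{Hmatrix}, it is therefore $O(e^{-\delta|y-y'|/2})$ for small $|u|$. Hence $B(u)=V^*B_uV$ is a bounded holomorphic family of bounded operators near $u=0$, with $B(0)=0$.

For real $u$ we have $U_u^*HU_u=H+B(u)$, because $\GG$ is a core. Thus
\begin{equation}\label{cont}
(K_tU_ug_{y'},U_{\bar u}g_y)=(e^{it(H+B(u))}g_{y'},g_y).
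\end{equation}
By the Dyson series the right side is holomorphic in $u$, so \eqref{cont} holds for $u=i\theta$.

Let $\sigma=\operatorname{ess\,inf}\theta\cdot\nabla\phi$. For $s>0$ we have $\phi(\cdot+s\theta)\geq\phi+s\sigma$, so $B(s\theta)\geq s\sigma$ by (A2) and monotonicity. Hence $\theta\cdot\nabla B(0)\geq\sigma$ and $\im B(i\theta)\geq\sigma-C|\theta|^2$. The right side of \eqref{cont} is then at most $e^{-t\sigma+Ct|\theta|^2}$ in modulus. Apply \eqref{shift} to the left side.
\end{proof}

Part $(i)$ of the theorem follows from Lemma \ref{symbol}, applied to $H_\phi$ by means of \eqref{Hmatrix} and to $H_\phi-H_\psi$ by means of \eqref{locest}. For its last assertion, take $\psi$ constant.

In Lemma \ref{speed} choose $J\theta$ in the direction of $y-y'$, of a small length $\eps_0$. Since $K_{-t}=K_t^*$, we get $|K_t(y,y')|\leq Ce^{|t|-\eps_0|y-y'|}$ for all real $t$. This is $(ii)$ for $\re z=0$. For $\re z=\pm1$, $(ii)$ follows from \eqref{half}. The three lines theorem, applied to $A^z(y,y')/\cos z$, gives the general case.

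For $(iii)$ we apply Lemma \ref{symbol}. The identity $PA^zP=A^z$ holds because the integral $g_y=\int P(y',y)g_{y'}\dbar y'$ converges in $D(A^{1/2})\cap D(A^{-1/2})$. The ratio of $(b(y)b(y'))^{1/2}$ to $b(\frac{y+y'}2)$ lies between $e^{\mp L|y-y'|/2}$, and it is at least $1$ if $\phi$ is convex. So $(ii)$ gives the required bound. For $z=-1$, use Lemma \ref{resolvent} with $\lambda\to0$. \qed

\subsection{Dependence of the powers on the symbol}

Let $m_{\phi,w}$ be the spectral measure of $H_\phi$ in the state $g_w$. Let $m^\cl_{\phi,w}$ be the image of $G(y-w)dy$ under $\ell$. Thus
\[
\hat m_{\phi,w}(t)=K_t(w,w),\qquad\hat m^\cl_{\phi,w}(t)=a^{it}*G(w).
\]
By (A2), it suffices to study these at $w=0$ with $\phi(0)$ bounded.

\begin{proposition}\label{depend}
Let $\phi_\tau=\phi_0+\tau F$ and $|\phi_\tau(0)|\leq C_0$ for $0\leq\tau\leq1$. There are $\eps>0$, independent of $C_0$, and $C>0$ such that the following hold for $|\im t|\leq\eps$.
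\begin{itemize}
\item[$(i)$] If $\phi_\tau\in\LL(L)$, then for all $y$
\[
|A_{\phi_1}^{it}(y,0)-A_{\phi_0}^{it}(y,0)|\leq C|t|e^{|t|}[F]_{0,\eps}.
\]
For real $t$ we also have $|\hat m^\cl_{\phi_1,0}(t)-\hat m^\cl_{\phi_0,0}(t)|\leq C|t|[F]_{0,\eps}$.
\item[$(ii)$] If $\phi_\tau\in\LL(L,c,e)$, then $k_\tau=\hat m_{\phi_\tau,0}(t)$ is $C^2$ in $\tau$ and
\[
|k_\tau|\leq Ce^{-\eps|t|},\qquad|\partial_\tau^jk_\tau|\leq C|t|e^{-\eps|t|}[F^j]_{0,\eps},\quad j=1,2.
\]
The derivative $\partial_\tau k_\tau|_{\tau=0}$ is linear in $F$. The same holds for $k_\tau=\hat m^\cl_{\phi_\tau,0}(t)$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $t=t_1+it_2$. In case $(ii)$ we may assume $t_1\geq0$, by complex conjugation. We claim that, for small $|t_2|$,
\begin{equation}\label{Kbound}
|K_t(y,y')|\leq Ce^{\beta|t_1|}b(y')^{-t_2}e^{-u\cdot(y-y')-\eta|y-y'|},
\end{equation}
where $\eta>0$ and $|u|+\eta\leq\min(\delta/2,\eps_0/4)$. Here $(\beta,u)=(1,0)$ in case $(i)$, and $\beta<0$ in case $(ii)$.

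Theorem \ref{powers} $(ii)$ gives $|K_t(y,y')|\leq Ce^{|t_1|}b(y')^{-t_2}e^{-\eps_0|y-y'|/2}$, which settles case $(i)$. In case $(ii)$ apply Lemma \ref{speed} with $\theta=\kappa e+\theta'$, where $\kappa>0$ is small and $|\theta'|\leq\eta=c\kappa/(4L)$. Optimising in $\theta'$ gives \eqref{Kbound} for $t_2=0$, with $u=\kappa Je$ and $\beta=-c\kappa/2$. The general case follows from $K_t=K_{t_1}K_{it_2}$.

For $|t_2|\leq1/4$ the vector $K_{st}g_y$ is $C^1$ in $s\in[0,1]$ and lies in $D(H)$. So Duhamel's formula holds for the matrices:
\[
K_t^{\tau'}-K_t^\tau=it\int_0^1K^{\tau'}_{(1-s)t}(H_{\tau'}-H_\tau)K^\tau_{st}\,ds.
\]
With dots for derivatives in $\tau$, it yields
\begin{align*}
\dot K_t&=it\int_0^1K_{(1-s)t}\dot HK_{st}\,ds,\\
\ddot K_t&=it\int_0^1K_{(1-s)t}\ddot HK_{st}\,ds-2t^2\iint_{0<s'<s<1}K_{(1-s)t}\dot HK_{(s-s')t}\dot HK_{s't}\,ds'ds.
\end{align*}
The following bounds justify these differentiations and prove the estimates. Consider a chain from $0$ to $y$; each of its points $z$ satisfies $|z|\leq\Lambda$. By \eqref{locest},
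\[
|\partial_\tau^jH(z,z')|\leq Ce^{-u\cdot(z-z')-\eta|z-z'|}e^{\eta\Lambda/8}[F^j]_{0,\eta/8}.
\]
The factors containing $u$ multiply to $e^{-u\cdot y}$, which is $1$ in both assertions. The powers of $b$ from \eqref{Kbound} contribute at most $Ce^{L|t_2|\Lambda}$. If $L|t_2|\leq\eta/4$, a factor $e^{\beta|t_1|}e^{-\eta\Lambda/2}$ remains, and it is integrable over the chains. Finally, $[F]_{0,\eta/8}^2\leq C[F^2]_{0,\eta/8}$. This proves the assertions on $K_t$.

We turn to $\hat m^\cl$. We have $|a(y+\zeta)|\leq Ca(y)$ for complex $|\zeta|\leq1$. By Cauchy's estimates, $\ell$ extends holomorphically to a tube, with bounded first and second derivatives. In that tube $\dot\ell=((bF)*G)/a$ and $\ddot\ell=((bF^2)*G)/a-\dot\ell^{\,2}$. Therefore $|\partial_\tau^j\ell(y+i\theta)|\leq Ce^{2\eps|y|}[F^j]_{0,\eps}$, which gives $(i)$. In case $(ii)$ we have $\partial_e\ell\geq c$, so $\im\ell(y+i\kappa e)\geq c\kappa/2$ for small $\kappa$. It remains to differentiate
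\[
\hat m^\cl_{\phi_\tau,0}(t)=\int e^{it\ell(y+i\kappa e)}G(y+i\kappa e)\,dy.\qedhere
\]
\end{proof}

\section{The Weyl formula with sharp remainder}\label{sec5}

\subsection{Statement of the main result}

Let $N(\lambda)=\Tr1_{[0,\lambda]}(A)$ and $W(\lambda)=(2\pi)^{-d}\vol\{a\leq\lambda\}$, where $a$ is the Weyl symbol. We impose the following conditions on $\phi\in C^2(\RR^n)$, for some $L,c,R>0$:
\begin{itemize}
\item[$(I)$] $|\nabla\phi|\leq L$ and $-L\langle w\rangle^{-1}\leq\nabla^2\phi(w)\leq L$;
\item[$(II)$] $w\cdot\nabla\phi(w)\geq2c|w|$ for $|w|\geq R$.
\end{itemize}

\begin{theorem}\label{weyl}
If $\phi$ satisfies $(I)$ and $(II)$, then $A_\phi$ has discrete spectrum and
\[
N(\lambda)=W(\lambda)+O\big((\log\lambda)^{2d-2}\big),\qquad\lambda\to\infty.
\]
In particular, this holds for the symbol \eqref{laplace} whenever $\mu$ is a finite positive measure with compact support and the origin is interior to the convex hull of its support.
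\end{theorem}

The second assertion follows from the first by (A4). Indeed, $\phi(w)\geq\eps|w|-C$ in that case, and convexity gives $w\cdot\nabla\phi(w)\geq\phi(w)-\phi(0)$. Under $(I)$ and $(II)$ we always have $W(\lambda)\asymp(\log\lambda)^{2d}$.

\subsection{Proof of Theorem \ref{weyl}}

Let $M_\phi(w,\cdot)$ and $M^\cl_\phi(w,\cdot)$ be the distribution functions of $m_{\phi,w}$ and $m^\cl_{\phi,w}$, and put $\DD_\phi=M_\phi-M^\cl_\phi$. By Tonelli's theorem,
\begin{equation}\label{trace}
N(e^E)=\int M_\phi(w,E)\dbar w,\qquad W(e^E)=\int M^\cl_\phi(w,E)\dbar w.
\end{equation}
We estimate $\DD_\phi$ pointwise. The proof has three parts.

\subsubsection{Monotone symbols}

Where $\nabla\phi\neq0$, put $\nu=\nabla\phi/|\nabla\phi|$, let $\Pi$ be the orthogonal projection onto $\nu^\perp$, and set
\[
\gamma=|\Pi\,\nabla^2\phi\,\Pi|+|\nabla^2\phi\,\Pi|^2.
\]
The second normal derivative is absent from $\gamma$, and the mixed ones enter quadratically. Both features are needed in \eqref{curv} below.

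\begin{proposition}\label{monotone}
Let $\phi\in C^2\cap\LL(L,c,e)$ and $|\nabla^2\phi|\leq L$. Then $m_{\phi,w}$ and $m^\cl_{\phi,w}$ have densities bounded by $Ce^{-\eps|s-\phi(w)|}$, and
\[
|\DD_\phi(w,E)|\leq Ce^{-\eps|E-\phi(w)|}[\gamma]_{w,\eps}.
\]
The constants depend only on $d,L,c$.
\end{proposition}

\begin{proof}
We may assume $w=0$ and $\phi(0)=0$. Let $\eps$ be the constant of Proposition \ref{depend} for the class $\LL(2L^2/c,c/2,e)$. The density bounds follow by Fourier inversion along $\im t=\pm\eps$. Put $Z_t(\phi)=\hat m_{\phi,0}(t)-\hat m^\cl_{\phi,0}(t)$. Then
\begin{equation}\label{invert}
\DD_\phi(0,E)=\frac i{2\pi}\int_{\im t=\pm\eps}e^{-itE}Z_t(\phi)\,\frac{dt}t.
\end{equation}
So it suffices to prove $|Z_t(\phi)|\leq C|t|e^{-\eps|t|}\Omega$, where $\Omega=[\gamma]_{0,\eps_1}$ and $\eps_1=\eps/(1+2L/c)$.

We first approximate $\phi$ by a ridge function. Let $\bar\nu$ be the mean of $\nu$ for the weight $e^{-\eps_1|y|}$, and put $\sigma=|\nu-\bar\nu|$. Since $|\nabla\nu|^2\leq C\gamma$, Lemma \ref{poincare} gives $[\sigma^2]_{0,\eps_1}\leq C\Omega$. The vector $\nu_0=\bar\nu/|\bar\nu|$ satisfies $\nu_0\cdot e\geq c/L$. Write $y=se+z$ with $z\perp\nu_0$. Then $s$ is a multiple of $\nu_0\cdot y$, and
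\[
e^{-\eps|y|}\leq e^{-\eps_1(|s|+|z|)}\leq e^{-\eps_1|y|}.
\]
A unit vector orthogonal to $\nu_0$ has a component of size at most $\sigma(y)$ along $\nu(y)$. Hence
\[
|\nabla_z\phi|\leq C\sigma,\qquad|\nabla_z^2\phi|\leq C\big(|\Pi\nabla^2\phi\,\Pi|+\sigma|\nabla^2\phi\,\Pi|+\sigma^2\big)\leq C(\gamma+\sigma^2).
\]
For fixed $s$, let $f(s)$ and $k(s)$ be the means of $\phi(se+z)$ and $\nabla_z\phi(se+z)$ for the weight $e^{-\eps_1|z|}$. Put $\phi_0(y)=f(s)$ and $F=\phi-\phi_0$. Then $\phi_0$ is a ridge function in $\LL(L^2/c,c,e)$, and $|\phi_0(0)|\leq C$. Both $F$ and $F-k(s)\cdot z$ have mean zero in $z$. We apply Lemma \ref{poincare} in $z$, once to the first function and twice to the second, and integrate in $s$:
\begin{equation}\label{ridge}
[F^2]_{0,\eps}\leq C\Omega,\qquad[F-k(s)\cdot z]_{0,\eps}\leq C\Omega.
\end{equation}

By (A3), $Z_t$ vanishes on ridge functions, since the spectral measure of $\hat\nu_0$ in the state $g$ is the corresponding marginal of $G$. For Lipschitz $F'$ put $Z'F'=\partial_\tau Z_t(\phi_0+\tau F')|_{\tau=0}$. By Proposition \ref{depend} $(ii)$, applied to a small multiple of $F'$, the map $Z'$ extends to a linear functional on $L^1(e^{-\eps|y|}dy)$ of norm at most $C|t|e^{-\eps|t|}$.

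We claim that $Z'(k(s)\cdot z)=0$. By (A2) we may assume $\nu_0\cdot y=x_1$. Then $Z'$ vanishes on functions of $x_1$ alone. By (A2) again, $Z'$ is invariant under the maps
\[
(x,\xi)\mapsto(x,-\xi),\qquad(x_1,x',\xi_1,\xi')\mapsto(x_1,-x',\xi_1,-\xi'),
\]
which preserve $\phi_0$. Every coordinate other than $x_1$ is odd under one of them. So $Z'$ vanishes on the product of such a coordinate with a function of $x_1$. The function $k(s)\cdot z$ is a sum of terms of these two kinds, which proves the claim.

Taylor's formula now reads
\[
Z_t(\phi)=Z'\big(F-k(s)\cdot z\big)+\int_0^1(1-\tau)\,\partial_\tau^2Z_t(\phi_0+\tau F)\,d\tau.
\]
We conclude by \eqref{ridge} and Proposition \ref{depend} $(ii)$.
\end{proof}

\subsubsection{Reduction to monotone symbols}

Let $\phi$ satisfy $(I)$ and $(II)$. For $|w|\geq R_1$ put $e=w/|w|$ and $r=\kappa|w|$. We fix $\kappa$ small and $R_1$ large, so that $r\geq1$ and $\partial_e\phi\geq c$ on the ball $B(w,4r)$. Choose an odd smooth function $\vartheta$ with $0\leq\vartheta'\leq1$, equal to $s$ on $[0,1]$ and constant on $[2,\infty)$. For $z\perp e$ define
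\[
\tilde\phi_w(w+se+z)=\phi\Big(w+r\vartheta(s/r)e+r\vartheta(|z|/r)\frac z{|z|}\Big)+c\big(s-r\vartheta(s/r)\big).
\]
The first and second derivatives of $\tilde\phi_w$ are bounded uniformly in $w$. Moreover, $\partial_e\tilde\phi_w\geq c$ everywhere and $\tilde\phi_w=\phi$ on $B(w,r)$. Let $\gamma$ be the function associated with $\phi$, set equal to zero on $B(0,R)$. Proposition \ref{monotone} gives
\begin{equation}\label{model}
|\DD_{\tilde\phi_w}(w,E)|\leq Ce^{-\eps|E-\phi(w)|}\big([\gamma]_{w,\eps}+e^{-\eps|w|}\big).
\end{equation}

Next, $[\phi-\tilde\phi_w]_{w,\eps}\leq Ce^{-\eps r/2}$. By Proposition \ref{depend} $(i)$, there is $T_0>0$ such that
\begin{equation}\label{short}
|\hat m_{\phi,w}(t)-\hat m_{\tilde\phi_w,w}(t)|\leq C|t|e^{-\eps|w|},\qquad-T_0|w|\leq t\leq T_0|w|.
\end{equation}
For $\hat m^\cl$ the same estimate holds for all real $t$. We enlarge $R_1$ so that $T_0R_1\geq1$. Lemma \ref{tauber}, applied to both pairs of measures, yields
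\begin{equation}\label{compare}
|\DD_\phi(w,E)-\DD_{\tilde\phi_w}(w,E)|\leq C|w|^{-1}\langle E-\phi(w)\rangle^{-n}+Ce^{-\eps|w|}.
\end{equation}

\subsubsection{Integration over phase space}

For large $E$, the shell $\{|\phi-E|\leq2\}$ lies in a region $|w|\asymp E$ and meets each ray in a segment of bounded length. So its volume is $O(E^{n-1})$. We claim that
\begin{equation}\label{curv}
\int_{|\phi-E|\leq1}\gamma\,dw\leq CE^{n-2}.
\end{equation}

Put $S=\nabla^2\phi+L\langle w\rangle^{-1}$. By $(I)$, $0\leq S\leq2L$, so $|Sz|^2\leq2L\,Sz\cdot z$. Hence $\gamma\leq C(\operatorname{tr}\Pi S\Pi+\langle w\rangle^{-1})$. Take a finite smooth partition of unity $\{\eta(w/E)\}$ on the shell, with the functions $\eta\geq0$ independent of $E$, such that on each support $\partial_e\phi\geq c$ for a fixed unit vector $e$. Complete $e$ to an orthonormal basis by $e_1,\dots,e_{n-1}$, and put
\[
\sigma_j=\partial_{e_j}\phi/\partial_e\phi,\qquad X_j=e_j-\sigma_je,\qquad Y_j=(\partial_e\phi)X_j.
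\]
The $X_j$ form a basis of $\nu^\perp$ with Gram matrix between $1$ and $C$. Therefore
\[
\gamma\leq C\sum_j\nabla^2\phi(X_j,X_j)+C'\langle w\rangle^{-1}.
\]
Direct calculation gives $\nabla^2\phi(X_j,X_j)=Y_j\sigma_j$, $\operatorname{div}Y_j=0$ and $Y_j\phi=0$. Let $0\leq\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. Integrating by parts,
\[
\int\chi(\phi-E)\,\eta(w/E)\,Y_j\sigma_j\,dw=-\int\chi(\phi-E)\,\sigma_j\,Y_j\big(\eta(w/E)\big)\,dw=O(E^{n-2}).
\]
This proves \eqref{curv}.

Since $\phi$ is Lipschitz, Fubini's theorem gives, for some $\eps'>0$,
\[
\int e^{-\eps|E-\phi(w)|}[\gamma]_{w,\eps}\,dw\leq C\int\gamma(y)e^{-\eps'|E-\phi(y)|}\,dy.
\]
Summing over unit shells, we obtain from \eqref{model}, \eqref{compare} and \eqref{curv}
\[
\int|\DD_\phi(w,E)|\,dw\leq C+C\sum_{k\geq1}k^{n-2}\langle E-k\rangle^{-n}=O(E^{n-2}).
\]
By \eqref{trace}, $N$ is finite and the theorem follows. \qed

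\subsection{Optimality of the remainder and of the growth}

\begin{proposition}\label{optimal}
Let $\mu$ be a rotation invariant positive measure, not concentrated at the origin, with $\int e^{R|v|^2}d\mu<\infty$ for all $R$. Let $a$ be given by \eqref{laplace} and let $A$ be the operator of the form $\int\|e^{\hat v/2}f\|^2d\mu(v)$. Then $N-W=o(N^{1-1/d})$ never holds, and $N-W=O(N^{1-1/d})$ holds if and only if $\mu$ has compact support.
\end{proposition}

\begin{proof}
Let $p=|w|^2/2$. Averaging over spheres,
\[
a=\sum_j\mu_jp^j,\qquad\mu_j=\frac{\int|v|^{2j}d\mu}{2^jj!\,d(d+1)\cdots(d+j-1)}.
\]
The operator $A$ commutes with the metaplectic action of $U(d)$. So it is a scalar $\lambda_k$ on the eigenspace of $p^w$ with eigenvalue $\kappa=k+d/2$. For a unit vector $f$ in this space put $s_j=((p^j)^wf,f)$. Since $(e^{|\hat v|}f,f)\leq C_fe^{C|v|^2}$, we may sum termwise: $\lambda_k=\sum_j\mu_js_j$. The Moyal formula $p\#p^j=p^{j+1}-\frac14j(j+d-1)p^{j-1}$ gives
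\[
s_0=1,\qquad s_{j+1}=\kappa s_j+\tfrac14j(j+d-1)s_{j-1}.
\]
Thus $\lambda_k$ is strictly increasing and $N(\lambda_k)=\binom{k+d}d$. The jump of $N$ at $\lambda_k$ is comparable to $N(\lambda_k)^{1-1/d}$, while $W$ is continuous. This proves the first assertion. The ``if'' part of the second is Theorem \ref{weyl}.

Suppose that the support is unbounded. Fix $M>d$ and let $\kappa$ be large. The recurrence gives $s_j\geq\kappa^j$ and $s_{j+1}\geq(\kappa^2+j^2/4)s_{j-1}$. Hence, for $j\geq j_*=\lceil13\sqrt{M\kappa}\,\rceil$,
\[
s_j\geq\kappa^j\big(1+j^2/(16\kappa^2)\big)^{j/5}\geq(\kappa+2M)^j.
\]
Put $t_j=\mu_j(\kappa+M)^j$. Bernoulli's inequality yields
\[
\lambda_k-\sum_jt_j\geq\frac M{\kappa+M}\Big(\sum_{j\geq j_*}jt_j-\sum_{j<j_*}jt_j\Big).
\]
The ratios $r_j=\int|v|^{2j+2}d\mu/\int|v|^{2j}d\mu$ increase to infinity, and $t_{j+1}/t_j\geq r_j\kappa/(2(j+1)(j+d))$. So $t_j$ increases for $j\leq2j_*$ when $\kappa$ is large, and therefore $\lambda_k\geq\sum_jt_j$. This means $W(\lambda_k)\geq(\kappa+M)^d/d!$, whereas $N(\lambda_k)\leq(k+d)^d/d!$. As $M$ is arbitrary, $(W-N)(\lambda_k)/k^{d-1}\to\infty$.
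\end{proof}

\section{Application: Sums of exponentials of position and momentum}\label{sec6}

\subsection{Statement of the result}

Let $\AAA\subseteq\RR^n$ be a finite set whose convex hull $\Delta$ contains the origin in its interior. We consider
\[
a(w)=\sum_{v\in\AAA}c_ve^{v\cdot w},\qquad c_v>0,
\]
and the form sum $A=\sum c_ve^{\hat v}$. By (A4), $A=A_\phi$ with $e^{\phi(y)}=\sum b_ve^{v\cdot y}$ and $b_v=c_ve^{-|v|^2/4}$. We take $L=\max_\AAA|v|$.

Let $h(w)=\max_{v\in\AAA}v\cdot w$, and let $\Delta^\circ=\{h\leq1\}$ be the polar polytope. A vertex $v$ of $\Delta$ corresponds to the facet $\Sigma_v=\{p\in\Delta^\circ:v\cdot p=1\}$. An edge $[v,v']$ corresponds to the face $\Sigma_{vv'}=\Sigma_v\cap\Sigma_{v'}$ of dimension $n-2$. We write $|\cdot|$ for the Euclidean measure of a polytope in its own dimension.

A \emph{closed characteristic} (cf.\ \cite{HK}) is a Lipschitz curve $y:[0,T]\to\RR^n$, $T>0$, with $y(0)=y(T)$ and
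\[
J\dot y(t)\in\partial h(y(t))=\{v\in\Delta:v\cdot y(t)=h(y(t))\}\quad\text{for almost every }t.
\]

\begin{theorem}\label{poly}
Let $A$ be as above, in any dimension $d$.
\begin{itemize}
\item[$(i)$] With the sum taken over the vertices of $\Delta$,
\[
(2\pi)^dN(e^E)=|\Delta^\circ|E^{2d}-E^{2d-1}\sum_v\frac{|\Sigma_v|}{|v|}\log c_v+O(E^{2d-2}).
\]
\item[$(ii)$] The function $\zeta(s)=\Tr A^{-s}$, $\re s>0$, extends meromorphically to $\re s>-\eps$. Its only pole is $s=0$, and $s^{2d}\zeta(s)\to(2\pi)^{-d}(2d)!\,|\Delta^\circ|$ as $s\to0$.
\item[$(iii)$] There are polynomials $P_1,P_2$ of degrees $2d$ and $2d+1$ such that, as $t\to0^+$ and $\lambda\to\infty$,
\[
\Tr e^{-tA}=P_1(\log t)+O(t^\eps),\qquad\log\det(1+\lambda A^{-1})=P_2(\log\lambda)+O(\lambda^{-\eps}).
\]
\item[$(iv)$] Let $d\geq2$, and assume that almost no point of $\partial\Delta^\circ$ lies on a closed characteristic. Then, with the sum taken over the edges of $\Delta$,
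\[
N(e^E)=W(e^E)-\frac{E^{2d-2}}{24(2\pi)^d}\sum_{[v,v']}\frac{(Jv\cdot v')^2}{|v\wedge v'|}\,|\Sigma_{vv'}|+o(E^{2d-2}).
\]
\end{itemize}
\end{theorem}

\begin{remark}
For $d=1$, part $(iii)$ agrees with the cubic behaviour predicted in \cite{GHM}. For general $d$, consider the periodic relativistic Toda lattice of $d+1$ particles \cite{HM}. Its Weyl symbol is $\sum_j(1+R^2e^{x_j-x_{j+1}})e^{R\xi_j}$, with the centre of mass removed. In the coordinates $R\xi_j$ and $R\xi_j+x_j-x_{j+1}$, the polytope $\Delta^\circ$ is a product of two simplices, and $(i)$ becomes
\[
N(e^E)=\frac{(d+1)^{2d}}{d!^2(2\pi R)^d}\big(E^{2d}-2dE^{2d-1}\log R\big)+O(E^{2d-2}).
\]
\end{remark}

\begin{remark}
The hypothesis of $(iv)$ holds for products $a=\prod_ja_j(x_j,\xi_j)$. In that case $h=\sum_jh_j$, and the $j$th component of a characteristic runs around a level polygon of $h_j$ with period proportional to $h_j$. These periods are almost never commensurable.

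The hypothesis cannot be dropped. Take $a=\sum_j(\cosh x_j+\cosh\xi_j)$, and let $\lambda$ be a large eigenvalue of one summand. By $(i)$ for $d=1$, the interval $[\lambda,\lambda+d\sqrt\lambda]$ contains at least $\eps(\log\lambda)^{2d-2}$ eigenvalues of $A$, while $W$ varies on it by $o(1)$.
\end{remark}

\subsection{Proof of Theorem \ref{poly}}

We start with two elementary estimates. Let $\Gamma$ be the union of the \emph{walls} $[0,\infty)\Sigma_{vv'}$. If $y$ lies in the cone over $\Sigma_v$, so does the ball $B(y,\dist(y,\Gamma))$. Hence
\begin{equation}\label{wall}
(v-v')\cdot y\geq|v-v'|\dist(y,\Gamma),\qquad v'\in\AAA.
\end{equation}
Next, let $\psi(y)=\log\sum_\AAA\beta_ve^{v\cdot y}$ with $\beta_v\geq0$, and let $\psi_\BB$ be the same expression summed over $\BB\subseteq\AAA$. If $\sum_{v\notin\BB}\beta_v\leq\varkappa\sum_{v\in\BB}\beta_v$, then $0\leq\psi-\psi_\BB\leq\log(1+\varkappa e^{2L|y|})$. Let $\eps$ be as in Proposition \ref{depend} $(i)$ and $\alpha=\min(1,\eps/(4L))$. Since $\log(1+x)\leq x^\alpha/\alpha$,
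\begin{equation}\label{drop}
[\psi-\psi_\BB]_{0,\eps}\leq C\varkappa^\alpha.
\end{equation}

\subsubsection{The volume and the zeta function (parts $(i)$--$(iii)$)}

Write $w=\rho p$ with $p\in\Sigma_v$, so that $dw=|v|^{-1}\rho^{n-1}d\rho\,dS(p)$. By \eqref{wall}, for large $E$ the convex set $\{\ell\leq E\}$ is given by
\[
\rho\leq E-\log c_v+O\big(e^{-\eps E\dist(p,\Gamma)}\big).
\]
The integral of the last term over $\Sigma_v$ is $O(1/E)$. So $(i)$ follows from Theorem \ref{weyl}.

By $(i)$, $A^{-s}$ is of trace class for $\re s>0$, and $\zeta(s)=\int A^{-s}(w,w)\dbar w$. Triangulate the facets of $\Delta^\circ$. Consider one simplex, with vertices $p_1,\dots,p_n\in\Sigma_{v_0}$. For $w=\sum_jt_jp_j$ with $t_j\geq0$,
\[
\phi(w+y)=\sum_jt_j+\psi_t(y),\qquad\psi_t(y)=\log\sum_vb_v\,e^{-\sum_jt_j(1-v\cdot p_j)}e^{v\cdot y}.
\]
All the numbers $1-v\cdot p_j$ are non-negative, and they vanish for $v=v_0$. So $\psi_t\in\LL(L)$ is defined for all $t\in[0,\infty]^n$, and $\psi_t(0)$ is bounded. By (A2),
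\[
A^{-s}(w,w)=e^{-s\sum_jt_j}\Theta(s,t),\qquad\Theta(s,t)=A_{\psi_t}^{-s}(0,0).
\]
The function $\Theta$ is bounded and holomorphic for $|\re s|<1$. Let $Q_j$ be the operation of setting $t_j=\infty$. By \eqref{drop} and Proposition \ref{depend} $(i)$, there is $\eps_2>0$ with
\[
|(1-Q_j)\Theta|\leq C|s|e^{|s|}e^{-\eps_2t_j},\qquad|\re s|\leq\eps_2.
\]
Write $\Theta=\sum_I\Theta_I$, where $I\subseteq\{1,\dots,n\}$ and $\Theta_I=\prod_{j\in I}(1-Q_j)\prod_{j\notin I}Q_j\Theta$. The function $\Theta_I$ depends only on $s$ and $t_I=(t_j)_{j\in I}$. Using the last estimate for the largest of these variables, we get
\[
|\Theta_I|\leq C\langle s\rangle e^{|s|}\exp\Big(-\frac{\eps_2}n\sum_{j\in I}t_j\Big).
\]
The contribution of the simplex to $\zeta(s)$ is
\[
(2\pi)^{-d}|\det(p_1,\dots,p_n)|\sum_Is^{|I|-n}\int e^{-s\sum_{j\in I}t_j}\,\Theta_I(s,t_I)\,dt_I.
\]
The integrals are holomorphic for $|\re s|<\eps_2/n$. Moreover, $\Theta_\emptyset=1$ at $s=0$, and the numbers $|\det(p_1,\dots,p_n)|$ add up to $n!\,|\Delta^\circ|$. This proves $(ii)$.

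We have also shown that $|\zeta(s)|\leq C|s|e^{|s|}$ for $|\re s|\leq\eps$ and $|s|\geq1$. For small $\eps>0$, the Mellin formulas (cf.\ \cite{Hatsuda}) read
\begin{align*}
\Tr e^{-tA}&=\frac1{2\pi i}\int_{\re s=\eps}\Gamma(s)\zeta(s)t^{-s}\,ds,\\
\log\det(1+\lambda A^{-1})&=\frac1{2\pi i}\int_{\re s=\eps}\frac{\pi\zeta(s)\lambda^s}{s\sin\pi s}\,ds,
\end{align*}
where $\Gamma(s)$ is Euler's function. Since $\pi/2>1$, we may move the contours to $\re s=-\eps$. The residues at the origin give $(iii)$.

\subsubsection{Propagation along characteristics}

\begin{lemma}\label{long}
Suppose that $p\in\partial\Delta^\circ$ lies on no closed characteristic, and let $0<T'<T''$. Then $|K_t(\rho p,\rho p)|\leq Ce^{-\eps\rho}$ for real $t$ with $T'\rho\leq|t|\leq T''\rho$. The constants depend on $p,T',T''$.
\end{lemma}

\begin{proof}
Otherwise $|K_t(\rho p,\rho p)|\geq e^{-o(\rho)}$ along a sequence with $\rho\to\infty$ and $t/\rho\to T>0$. Fix an integer $k$, put $\tau=T/k$, and write $K_t=(K_{t/k})^k$ as an integral over closed chains. By Theorem \ref{powers} $(ii)$, the chains of length at least $C\rho$ contribute $O(e^{-\rho})$. The other chains fill a set whose volume is polynomial in $\rho$, and each factor has modulus at most $1$. So there is a chain $z_0=\rho p,z_1,\dots,z_k=\rho p$ with $|z_j|\leq C\rho$ and
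\begin{equation}\label{step}
|K_{t/k}(z_{j+1},z_j)|\geq e^{-o(\rho)}\quad\text{for all }j.
\end{equation}
Passing to a subsequence, we may assume $z_j/\rho\to y_j$.

Fix $j$ and let $\BB=\{v\in\AAA:v\cdot y_j\geq h(y_j)-2\tau/\alpha\}$. Apply \eqref{drop} and Proposition \ref{depend} $(i)$ at the point $z_j$. They show that replacing $\phi$ by $\phi_\BB$ changes the matrix element in \eqref{step} by at most $e^{\tau\rho-2\tau\rho+o(\rho)}$. So \eqref{step} also holds for $\phi_\BB$. The gradient of $\phi_\BB$ lies in the convex hull of $\BB$, and Lemma \ref{speed} gives
\[
\theta\cdot J(y_{j+1}-y_j)\geq\tau\min_{v\in\BB}\theta\cdot v-C\tau|\theta|^2
\]
for all small $\theta$. By homogeneity the last term may be omitted. Hence $J(y_{j+1}-y_j)/\tau$ belongs to the convex hull of $\BB$.

The closed polygon $y^k$ with $y^k(j\tau)=y_j$ therefore satisfies $J\dot y^k\in\Delta$ and $J\dot y^k\cdot y^k\geq h(y^k)-C/k$. Let $k\to\infty$. A subsequence converges uniformly, and its derivatives converge weakly. The limit is a closed characteristic through $p$, a contradiction.
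\end{proof}

Assume now the hypothesis of $(iv)$. As in \cite{DG}, longer times improve the Tauberian error. Let $p$ be as in Lemma \ref{long} and $w=\rho p$. By that lemma and Proposition \ref{depend} $(ii)$, the estimate \eqref{short} holds for $|t|\leq T''\rho$ with any $T''$, and with constants depending on $p$ and $T''$. For large $\rho$, Lemma \ref{tauber} then bounds the left side of \eqref{compare} by
\[
C(T''\rho)^{-1}\langle E-\rho\rangle^{-n}+C'e^{-\eps'\rho},
\]
where only $C'$ and $\eps'$ depend on $p$ and $T''$. Since $n>2$ and $T''$ is arbitrary,
\[
E^{2-n}\int_{\rho|p|\geq R_1}|\DD_\phi(w,E)-\DD_{\tilde\phi_w}(w,E)|\,\rho^{n-1}d\rho\to0.
\]
By \eqref{compare}, this expression is bounded uniformly in $p\in\partial\Delta^\circ$. Dominated convergence and \eqref{trace} give
\begin{equation}\label{reduced}
N(e^E)-W(e^E)=\int_{|w|\geq R_1}\DD_{\tilde\phi_w}(w,E)\dbar w+o(E^{n-2}).
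\end{equation}

\subsubsection{The operator of an edge}

Fix an edge $[v,v']$ and put $\BB=\AAA\cap[v,v']$, $X=v\cdot w$, $Q=(v'-v)\cdot w$ and $\hbar=|Jv\cdot v'|$. The Weyl symbol of $A_{\phi_\BB}$ is $e^{X+\psi(Q)}$. Here $e^{\psi(q)}=\sum_\theta c_\theta e^{\theta q}$ is a finite sum over $\theta\in[0,1]$ which includes both endpoints. For two terms, the next lemma is the usual conjugation by Faddeev's quantum dilogarithm (cf.\ \cite{KM}).

\begin{lemma}\label{edge}
On the Schwartz space, $H_{\phi_\BB}=\hat X+f(\hat Q)$, where $\int_\RR(f-\psi)\,dq=\hbar^2/24$.
\end{lemma}

\begin{proof}
If $\hbar=0$, then $\hat X$ and $\hat Q$ commute and $f=\psi$. Let $\hbar>0$. Form sums of exponentials are covariant under all linear symplectic and antisymplectic maps, so we may assume $Q=x_1$ and $X=\hbar\xi_1$.

Let $\beta(q)=\frac\pi{2\hbar}\cosh^{-2}(\pi q/\hbar)$ and $f=\psi*\beta$. The function $\beta$ is an even probability density with variance $\hbar^2/12$. As $\int\psi''=1$, we get $\int(f-\psi)=\hbar^2/24$. Since $\psi$ is holomorphic for $|\im q|<\pi$, the function $f$ is holomorphic, with linear growth, in a strip wider than $|\im q|\leq\hbar/2$. The Fourier transform of $\beta$ is $(\hbar k/2)/\sinh(\hbar k/2)$. Therefore
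\[
\frac1\hbar\int_{-\hbar/2}^{\hbar/2}f(q+is)\,ds=\psi(q),
\]
as the two sides have the same second derivative and the same limit at $-\infty$. Let $\Phi$ be a primitive of $f/\hbar$ which is real on $\RR$. The last identity says that $|e^{i\Phi(q-i\hbar/2)}|^2=e^{\psi(q)}$.

Consider the functions $u(x)$ which are holomorphic in $x_1$ in a strip wider than $|\im x_1|\leq\hbar/2$ and have Gaussian decay there. For such $u$,
\[
\sum_\theta c_\theta\|e^{(\hat X+\theta\hat Q)/2}u\|^2=\int e^{\psi(x_1)}|u(x_1-i\hbar/2,x')|^2dx=\|e^{\hat X/2}e^{i\Phi(x_1)}u\|^2.
\]
This class contains $\GG$ and is invariant under multiplication by $e^{\pm i\Phi(x_1)}$. By (A1), it is a core for the closed forms on the left and on the right. Hence $A_{\phi_\BB}=e^{-i\Phi}e^{\hat X}e^{i\Phi}$, and its logarithm is $\hat X+\hbar\Phi'(x_1)$.
\end{proof}

\subsubsection{Part $(iv)$ of Theorem \ref{poly}}

By (A4) and \eqref{wall}, $\gamma\leq C|\nabla^2\phi|\leq Ce^{-\eps\dist(\cdot,\Gamma)}$. So \eqref{model} gives
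\[
|\DD_{\tilde\phi_w}(w,E)|\leq Ce^{-\eps(|E-h(w)|+\dist(w,\Gamma))}.
\]
We split the integral in \eqref{reduced} according to the wall nearest to $w$. On the part belonging to $[v,v']$, the bound is at most $Ce^{-\eps\dist(w,E\Sigma_{vv'})}$. There we write $w=Ep+u$, with $p$ in the affine hull of $\Sigma_{vv'}$ and $u\in\operatorname{span}(v,v')$. With $X=v\cdot u$ and $Q=(v'-v)\cdot u$,
\[
dw=E^{n-2}|v\wedge v'|^{-1}dp\,dX\,dQ.
\]
The integrand is at most $Ce^{-\eps(|u|+E\dist(p,\Sigma_{vv'}))}$. So it is dominated for $E\geq1$, and it tends to zero if $p\notin\Sigma_{vv'}$.

Let $p$ be in the relative interior of $\Sigma_{vv'}$. For large $E$ the nearest wall is the given one, and $\tilde\phi_w(w+\cdot)-E\to\phi_\BB(u+\cdot)$ locally uniformly. Both functions are uniformly monotone in the direction $w/|w|$. By \eqref{invert} and Proposition \ref{depend} $(ii)$, $\DD_{\tilde\phi_w}(w,E)\to\DD_{\phi_\BB}(u,0)$. Thus
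\begin{equation}\label{limit}
\lim_{E\to\infty}\frac{N(e^E)-W(e^E)}{E^{n-2}}=\frac1{(2\pi)^d}\sum_{[v,v']}\frac{|\Sigma_{vv'}|}{|v\wedge v'|}\iint\DD_{\phi_\BB}(u,0)\,dX\,dQ.
\end{equation}

Changing $X$ with $Q$ fixed adds the same constant to $\phi_\BB(u+\cdot)$. Hence the integral in $X$ is the integral of $\DD_{\phi_\BB}(u,\cdot)$ over all energies, which equals the mean of $m^\cl_{\phi_\BB,u}$ minus the mean of $m_{\phi_\BB,u}$. By Lemma \ref{edge}, this difference is the convolution of $\psi-f$ with a Gaussian probability density, evaluated at $Q$. Its integral in $Q$ is $-\hbar^2/24$. Inserting this in \eqref{limit} proves $(iv)$. \qed

\end{document}
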